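\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rad}{\mathfrak{r}}
\newcommand{\Rad}{\mathsf{R}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Ind}{Ind}

\title[Radford's formula and polynomial growth]{Radford's $S^4$-formula for tensor categories of polynomial growth}
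\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shibata and Shimizu proved the categorical Radford $S^4$-formula for tensor categories in which the injective hull of the unit object has finite length. We replace finite length by polynomial growth, measured by a dimension function along the standard filtration. Under this assumption, the quadruple dual is conjugation by an invertible object of an ultrapower. The formula holds in the category itself if there are finitely many invertible objects and the field is algebraically closed, if the category consists of the comodules over an affine Hopf algebra, or if the growth is regular. No noetherian or homological condition is assumed. The formula can fail for growth $\exp(O(\sqrt n))$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We fix a field $\kk$, and use the term tensor category in the sense of \cite{EGNO}. Radford \cite{Rad} proved that the antipode of a finite-dimensional Hopf algebra $H$ satisfies
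\begin{equation}\label{eq:hopf}
S^4(h)=g^{-1}(\alpha\rightharpoonup h\leftharpoonup\alpha^{-1})g\qquad(h\in H)
\end{equation}
for a grouplike element $g$ and an algebra map $\alpha:H\to\kk$. We say that \emph{Radford's formula holds} in a tensor category $\cC$ if there are an invertible object $g$ and a natural isomorphism $\Rad_X:X\otimes g\to g\otimes X^{\vee4}$ such that
\begin{equation}\label{eq:mult}
\Rad_{X\otimes Y}=(\Rad_X\otimes\id)(\id\otimes\Rad_Y)\qquad(X,Y\in\cC).
\end{equation}
Here $X^{\vee4}$ is the quadruple left dual. Etingof, Nikshych and Ostrik \cite{ENO} established this for finite tensor categories. Shibata and Shimizu \cite{SS}, extending the approach of \cite{FSS} by Nakayama functors, proved it for Frobenius tensor categories, that is, when the injective hull $E(\one)\in\Ind(\cC)$ of the unit object has finite length. Their theorem covers co-Frobenius Hopf algebras \cite{BBT}.

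Outside the Frobenius case, the formula has been obtained from homological assumptions. Brown and Zhang \cite{BZ} proved \eqref{eq:hopf} up to an inner automorphism for noetherian Artin--Schelter Gorenstein Hopf algebras. Recently, Wu and Zhu \cite{WZ} proved \eqref{eq:hopf} itself for AS-Gorenstein and AS-co-Gorenstein Hopf algebras, under mild finiteness conditions. In this paper we show that a bound on the size of $E(\one)$ is enough.

Let $\cC_0$ be the tensor subcategory generated by the simple objects of $\cC$. Let $\cC_n$ consist of the objects having a filtration with $n+1$ successive quotients, all in $\cC_0$. This is the categorical form of the standard filtration of \cite{AC}; it is the Loewy filtration if tensor products of simple objects are semisimple. A \emph{dimension function} is a ring homomorphism $d$ from the Grothendieck ring of $\cC$ to $\mathbb{R}$ such that $d(X)=d(X^\vee)>0$ for $X\ne0$. Examples are the dimension of comodules over a Hopf algebra and, when there are finitely many simple objects, the Frobenius--Perron dimension. We put
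\[
\gamma(n)=d(E_n),
\]
where $E_n$ is the largest subobject of $E(\one)$ lying in $\Ind(\cC_n)$, and $\gamma(n)=\infty$ if $E_n$ has infinite length. Thus $\cC$ is Frobenius precisely when $\gamma$ is bounded. We say that $\cC$ has \emph{polynomial growth} if
\[
\liminf_{n\to\infty}\frac{\log\gamma(n)}{\log n}<\infty,
\]
and that the growth is \emph{regular} if, in addition, $\gamma(2n)\le n^{o(1)}\gamma(n)$. For instance, the growth is regular if $\log\gamma(n)/\log n$ converges, or if $\gamma(2n)/\gamma(n)$ is bounded.

For an ultrafilter $\cU$ on $\mathbb{N}$, the ultrapower $\cC^{\cU}$ has sequences of objects of $\cC$ as objects, and ultraproducts of Hom spaces as Hom spaces. Objects of $\cC$ are viewed as constant sequences.

\begin{theorem}\label{thm:main}
Let $\cC$ be a tensor category with a dimension function, and suppose that $\cC$ has polynomial growth. Then there are an invertible object $g$ of an ultrapower $\cC^{\cU}$ and isomorphisms $\Rad_X:X\otimes g\to g\otimes X^{\vee4}$ in $\cC^{\cU}$, natural in $X\in\cC$, which satisfy \eqref{eq:mult}. Moreover, Radford's formula holds in $\cC$ itself in each of the following cases:
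\begin{enumerate}
\item[(a)] $\kk$ is algebraically closed and $\cC$ has finitely many invertible objects up to isomorphism.
\item[(b)] $\cC$ is the category of finite-dimensional comodules over a Hopf algebra $H$ with bijective antipode, and $H$ is affine, that is, finitely generated as an algebra. In this case \eqref{eq:hopf} holds.
\item[(c)] The growth is regular.
\end{enumerate}
\end{theorem}

For categories with a dimension function, the formula of \cite{SS} is the case of (c) in which $\gamma$ is bounded (Remark~\ref{rem:frob}). By (a), over an algebraically closed field, Radford's formula holds in every tensor category of polynomial growth with finitely many simple objects. By (b), it holds for all liftings of Nichols algebras of finite-dimensional Yetter--Drinfeld modules over finitely generated groups, provided that the Nichols algebra has finite Gelfand--Kirillov dimension (Corollary~\ref{cor:pointed}). No classification is used, and the characteristic is arbitrary.

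Polynomial growth cannot be weakened to subexponential growth. Example~\ref{ex:fail} gives an affine Hopf algebra with three simple comodules and $\gamma(n)\le\exp(C\sqrt n)$ for which the formula fails. We do not know what happens between these two rates, nor whether the ultrapower can be avoided outside the cases (a)--(c). We also note that \cite{SS} needs no dimension function, whereas our proof does.

The models for our result are the theorem of Lazard \cite{Laz} on pro-$p$ groups whose completed group algebra has polynomial growth, and that of F\'elix, Halperin and Thomas \cite{FHT} on cocommutative graded Hopf algebras of finite depth and polynomial growth. Both lead to Poincar\'e duality, and both use Lie theory, which is not available here. We use instead estimates for the resolutions of tensor powers of a truncated projective cover of $\one$. These give a Gorenstein property in long ranges of degrees, which suffices for Radford's formula. The selection of these ranges and the use of an ultrafilter follow the proofs of Gromov's theorem in \cite{Gro,DW}. The dimension count at the end of Section~\ref{sec:gor} follows \cite[Lemma 3.2]{BZ}; see also \cite{Far}. The passage from duality to Radford's formula adapts the argument of \cite{FSS,SS}.

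\subsection*{Organization of this paper}
In Section~\ref{sec:prelim} we construct the associated graded category of $\cC$ and a duality on its projective objects. Section~\ref{sec:est} contains the estimates. In Section~\ref{sec:gor} we prove the asymptotic Gorenstein property (Theorem~\ref{thm:gor}). In Section~\ref{sec:radford} we lift it to $\cC$ and prove Theorem~\ref{thm:main}, except for part (b). That part and the counterexample are given in Section~\ref{sec:hopf}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Our conventions for duals are those of \cite{SS}, so that
\[
\Hom(X^\vee\otimes U,V)\cong\Hom(U,X\otimes V),\quad
\Hom(U\otimes X,V)\cong\Hom(U,V\otimes X^\vee),
\]
and ${}^\vee(-)$ is inverse to $(-)^\vee$. Until the end of Section~\ref{sec:radford}, $\cC$ is as in Theorem~\ref{thm:main}. In particular, $\gamma(n)<\infty$ for all $n$. Since $d(X)^2=d(X^\vee\otimes X)$, a non-zero object has $d(X)\ge1$, with equality only if it is invertible.

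The category $\Pro(\cC)$ of pro-objects has exact cofiltered limits and an exact tensor product. Let $P(T)\in\Pro(\cC)$ be the projective cover of a simple object $T$. A projective object is \emph{finitely generated} if it is a finite sum of objects $P(T)$.

\subsection{Filtered objects}
For $M\in\Pro(\cC)$, let $\rad M$ be the intersection of the kernels of all morphisms from $M$ to objects of $\cC_0$. The functor $\rad$ preserves epimorphisms, and $\rad^{n+1}M$ is the corresponding intersection for $\cC_n$. Hence $\bigcap_n\rad^nM=0$ and, by adjunction, $\rad^n$ commutes with tensoring by objects of $\cC_0$ on either side. Now $P(\one)$ is dual to $E(\one)$, and $P(T)$ is a summand of $P(\one)\otimes T$. Therefore
\begin{equation}\label{eq:PT}
d\big(P(T)/\rad^{n+1}P(T)\big)\le d(T)\gamma(n),
\end{equation}
with equality for $T=\one$. It follows that $V\otimes P(T)\otimes V'$ is finitely generated for $V,V'\in\cC_0$.

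A \emph{filtered object} is a pro-object $M$ with a decreasing filtration $(M^n)_{n\in\mathbb{Z}}$ such that $M^n=M$ for $n\ll0$, $\bigcap_nM^n=0$, and $\gr^nM=M^n/M^{n+1}$ belongs to $\cC_0$. Then $\rad M^n\subset M^{n+1}$. Filtered objects form a monoidal category, in which objects of finite length have duals. A sequence is \emph{strict exact} if it is exact on every $M^n$.

For $M$ with its $\rad$-adic filtration, we write $M\langle n\rangle$ for the shift which places $M/\rad M$ in degree $n$. A filtered object is \emph{free} if it is a product of objects $P(T)\langle n\rangle$, where $n$ is bounded below and each $n$ occurs finitely often. A filtered morphism $P(T)\langle n\rangle\to M$ is the same as a morphism $P(T)\to M^n$. Thus every filtered object is a strict quotient of a free one, and strict epimorphisms onto free objects split. For $Q$ free and $M$ arbitrary, the objects $Q\otimes(\gr^nM)\langle n\rangle$ are free by the previous paragraph. So the filtration of $Q\otimes M$ induced by that of $M$ splits, and
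\begin{equation}\label{eq:free}
Q\otimes M\cong\prod_nQ\otimes(\gr^nM)\langle n\rangle
\end{equation}
is free. The same holds for $M\otimes Q$.

\subsection{The associated graded category}
Let $\mathcal{B}$ be the category of the objects $P(T)\langle n\rangle$, with filtered morphisms taken modulo those which raise the filtration. For fixed $n$, these objects span a copy of the category of indecomposable projective objects of $\cC_0$. Let $\cM$ be the category of linear presheaves $M$ on $\mathcal{B}$ whose restriction to each such copy has finite total dimension and vanishes for $n\ll0$. This restriction is an object $M_{(n)}\in\cC_0$, which we call the component of degree $n$.

We call the objects of $\cM$ \emph{modules}. The subspace $M_{(>n)}$ is a submodule, and the simple modules are the $T\langle n\rangle$. Each filtered object $M$ defines a module $\gr M$ with components $\gr^nM$. Every module has a projective cover, and the projective modules are the $\gr Q$ with $Q$ free. We write $\tp M$ for the largest semisimple quotient of $M$.

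\begin{lemma}\label{lem:M}
\begin{enumerate}
\item[(a)] If $M_{(L)}=0$, then $M=M_{(<L)}\oplus M_{(>L)}$ as a module.
\item[(b)] $\cM$ has an exact tensor product for which $\gr$ is monoidal, and
$(M\otimes M')_{(n)}\cong\bigoplus_{a+b=n}M_{(a)}\otimes M'_{(b)}$.
\item[(c)] If $Q$ is projective, then so are $Q\otimes M$ and $M\otimes Q$.
\item[(d)] A module $X$ of finite length has left and right duals, whose components are the duals of the $X_{(-n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Q\to\rad^bP(T)$ be a projective cover. Then $Q$ is finitely generated, and $\rad^aQ\to\rad^{a+b}P(T)$ is an epimorphism. So every morphism of $\mathcal{B}$ factors through a finite sum of objects of any prescribed intermediate degree. Hence $M_{(<L)}$ is a submodule.

(b) Morphisms between projective modules are filtered morphisms between free objects, modulo those raising the filtration. The latter form a tensor ideal. So $\gr Q\otimes\gr Q':=\gr(Q\otimes Q')$ defines an associative product on projective modules. Extend it to $\cM$ so that it is right exact in each variable. Strict free presentations give $\gr M\otimes\gr M'\cong\gr(M\otimes M')$, compatibly with associativity. In particular, $\gr\one$ is a unit. The formula for the components holds for projective modules, and so holds in general by right exactness. It shows that the product is exact.

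(c) The module $Q\otimes M$ is filtered by the projective modules $Q\otimes M_{(n)}\langle n\rangle$. The other side is the same.

(d) Truncating a projective presentation in a high degree, we write $X$ as the cokernel of a morphism $f:\gr Y\to\gr Y'$, with $Y,Y'$ filtered of finite length. Both terms have duals. Since the tensor product is exact, $\ker f^\vee$ and $\ker{}^\vee\!f$ are duals of $X$.
\end{proof}

\subsection{Duality for projective modules}
Let $Q$ be a finitely generated projective module. The functors $\Hom(Q,Y^\vee)^*$ and $\Hom(Q,{}^\vee Y)^*$ of a module $Y$ of finite length are exact. Hence they have the form $\Hom(DQ,Y)$ and $\Hom(D'Q,Y)$ for projective modules $DQ$ and $D'Q$. The functors $D$ and $D'$ are mutually inverse anti-equivalences of the category of finitely generated projective modules. Evaluation on simple modules gives
\[
D(\gr P(T)\langle n\rangle)\cong\gr P({}^\vee T)\langle-n\rangle,
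\]
and likewise for $D'$ with $T^\vee$. For $X,X'$ of finite length, adjunction gives natural isomorphisms
\begin{equation}\label{eq:D}
\begin{aligned}
D(X\otimes Q\otimes X')&\cong X'^{\vee}\otimes DQ\otimes{}^{\vee\vee\vee}X,\\
D'(X\otimes Q\otimes X')&\cong X'^{\vee\vee\vee}\otimes D'Q\otimes{}^\vee X.
\end{aligned}
\end{equation}
Up to taking duals, $D$ is the Nakayama functor and \eqref{eq:D} is its twisted bimodule structure. For a complex $F$ of finitely generated projective modules, we have
\begin{equation}\label{eq:HD}
H^j\Hom(F,Q)\cong\Hom(DQ,H^j(DF)).
\end{equation}

\section{Estimates for projective resolutions}\label{sec:est}

\subsection{Ranks of complexes}
For $M\in\cM$, we set
\[
|M|_m=\sum_{n\le m}d(M_{(n)}),\qquad\rho_m(M)=|\tp M|_m,
\]
and write $d(M)$ and $\rho(M)$ when $m=\infty$. By \eqref{eq:PT}, a projective module $Q$ concentrated in degrees $\ge s$ satisfies
\begin{equation}\label{eq:E1}
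|Q|_m\le\gamma(m-s)\rho(Q).
\end{equation}
For $V,V'\in\cC_0$, the module $V\otimes\gr P(T)\otimes V'$ is generated by its component of degree $0$, whose dimension is at most $\gamma(0)d(V)d(T)d(V')$. Hence, if $Q$ is projective and $M,Q,M'$ are concentrated in degrees $\ge0$, then
\begin{equation}\label{eq:E2}
\rho_m(M\otimes Q\otimes M')\le\gamma(0)\,|M|_m\,\rho(Q)\,|M'|_m .
\end{equation}

For a complex $F$ of projective modules, put $t_j(F)=d(H_j(\tp F))$. This number depends only on $F_{j+1}\to F_j\to F_{j-1}$. If $F_i=0$ for $i\ll0$, then $F=G\oplus C$, where $C$ is contractible and $\tp G$ has zero differential. We call $G$ the \emph{minimal part} of $F$. Thus $t_j(F)=\rho(G_j)$. The dualities $D,D'$ preserve these numbers.

Let $b_i(M;m)$ be the value of $\rho_m$ on the $i$-th term of the minimal projective resolution of $M$. It is zero if $M$ vanishes in degrees $\le m$. Suppose that $F_i=0$ for $i<0$ and that $F_j$ is generated in degrees $\le m$. The spectral sequences $\Ext^i(H_aF,T\langle n\rangle)\Rightarrow H^{i+a}\Hom(F,T\langle n\rangle)$ give
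\begin{equation}\label{eq:E3}
t_j(F)\le\sum_{a=0}^jb_{j-a}(H_aF;m).
\end{equation}

\subsection{Tensor powers of a truncated projective module}
Fix integers $n,k\ge1$, and put
\[
P=\gr P(\one),\qquad J=P_{(>n)},\qquad X=X_{n,k}=(P/J)^{\otimes k}.
\]
The module $X$ lies in degrees $0,\dots,kn$, and $d(X)=\gamma(n)^k$. For any module $M$, the complex $[J\to P]^{\otimes k}\otimes M$ resolves $X\otimes M$. Its term of index $i<k$ is a sum of $\binom ki$ tensor products, each having a factor $P$, so it is projective. Its last term is $J^{\otimes k}\otimes M$. For $M$ concentrated in degrees $\ge0$, we obtain from \eqref{eq:E2} that
\begin{align}
b_i(X\otimes M;m)&\le2^k\gamma(0)\gamma(m)^{k-1}|M|_m\qquad(i<k),\label{eq:low}\\
b_k(X\otimes M;m)&\le\rho_m(J^{\otimes k}\otimes M).\label{eq:top}
\end{align}
For a module $Z$, let $Z[R]$ be the submodule generated by the components of degree $\le R$.

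\begin{lemma}\label{lem:eff}
Let $F$ be a complex of projective modules concentrated in degrees $\ge0$, with $F_i=0$ for $i<0$. Suppose that $j<k$ and that $F_j$ is generated in degrees $\le c$. Put $R=kn+c$ and $\sigma=\sum_{a\le j}|H_aF|_R$. Then
\begin{equation}\label{eq:eff}
t_j(X\otimes F)\le2^k\gamma(0)\gamma(R)^{k-1}\sigma.
\end{equation}
Let $Z=\ker(F_j\to F_{j-1})$ and $m\ge0$. Then $|Z/Z[R]|_m$ is at most
\begin{equation}\label{eq:bound}
2^k\gamma(0)\Big(\frac{\gamma(m+R)}{\gamma(n)}\Big)^k\sigma.
\end{equation}
If the terms of $F$ are finitely generated, then the same bound holds for $|H^j(DF)|_m$.
\end{lemma}

\begin{proof}
The module $X\otimes F_j$ is generated in degrees $\le R$. So \eqref{eq:eff} follows from \eqref{eq:E3} and \eqref{eq:low}. Write $X\otimes F=G\oplus C$ with $G$ minimal and $C$ contractible.

The module $X\otimes Z$ is the sum of the modules of $j$-cycles of $G$ and of $C$. The latter is a summand of $X\otimes F_j$, so it is generated in degrees $\le R$. It therefore maps to zero in $X\otimes(Z/Z[R])$, which vanishes in those degrees. Thus $X\otimes(Z/Z[R])$ is a subquotient of $G_j$, and \eqref{eq:E1} gives
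\[
\gamma(n)^k|Z/Z[R]|_m\le|G_j|_{m+kn}\le\gamma(m+R)\,t_j(X\otimes F).
\]
Next, by \eqref{eq:D}, the module $H^j(DF)\otimes{}^{\vee\vee\vee}X$ is a subquotient of $DG_j$. The dual of $X$ lies in degrees $\le0$, and $DG_j$ lies in degrees $\ge-R$. Hence
\begin{equation}\label{eq:dual}
\gamma(n)^k|H^j(DF)|_m\le\gamma(m+R)\,t_j(X\otimes F).
\end{equation}
Both assertions now follow from \eqref{eq:eff}.
\end{proof}

\begin{lemma}\label{lem:top}
Let $F_{k+1}\to\dots\to F_0\to F_{-1}$ be a complex of projective modules generated in degrees $0,\dots,c$. Put $R=kn+c$, and suppose that $H_iF$ vanishes in degrees $\le R$ for $1\le i\le k$. Then, for $m\ge0$,
\[
|H^k(DF)|_m\le\gamma(0)\Big(\frac{\gamma(n+c)}{\gamma(n)}-1\Big)^k\gamma(m+R)\,t_0(F).
\]
The same holds for $D'$.
\end{lemma}

\begin{proof}
Replace $F$ by its minimal part and then discard $F_{-1}$. Now $M=H_0F$ is a quotient of $F_0$, and $\rho(F_0)$ is the original number $t_0(F)$. By \eqref{eq:E3}, \eqref{eq:top} and \eqref{eq:E2},
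\[
t_k(X\otimes F)\le b_k(X\otimes M;R)\le\rho_R(J^{\otimes k}\otimes F_0)\le\gamma(0)\,|J^{\otimes k}|_R\,\rho(F_0).
\]
Each factor $J$ lies in degrees $>n$. So only its components of degree $\le n+c$ contribute, and $|J^{\otimes k}|_R\le(\gamma(n+c)-\gamma(n))^k$. It remains to apply \eqref{eq:dual} with $j=k$. Its proof did not use $j<k$, and it applies equally to $D'$.
\end{proof}

\section{The asymptotic Gorenstein property}\label{sec:gor}

\subsection{Choice of scales}
Fix real numbers $e>e'>\liminf\log\gamma(n)/\log n$, and a sequence $n_\nu\to\infty$ with $\gamma(n_\nu)\le n_\nu^{e'}$. Let $r_\nu$ maximize $\gamma(m)/m^e$ among the integers $m\in[\log n_\nu,n_\nu]$. Then $r_\nu\to\infty$. Comparison with the left end of the interval gives $r_\nu\le2n_\nu^{e'/e}\log n_\nu$ for large $\nu$, so $n_\nu/r_\nu\to\infty$.

Let $\cU$ be a non-principal ultrafilter on $\mathbb{N}$. We suppress the index $\nu$, and a statement about sequences means that it holds for $\cU$-almost all $\nu$. We write $a=O(b)$ if $|a|\le Cb$ for some constant $C$, and $N\gg r$ if $N\ge Cr$ for every constant $C$. By the choice of $r$,
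\[
\bar\gamma(x):=\lim_{\cU}\frac{\gamma(xr)}{\gamma(r)}\le x^e\qquad(x=1,2,\dots).
\]
We shall use the following \emph{overspill principle}. Suppose that a property of an integer $L$, depending on $\nu$, passes to smaller values of $L$ and holds for each $L=Cr$. Then it holds for some $L\gg r$. Indeed, take the largest $L\le r^2$ for which it holds.

\subsection{Germs of modules}
Let $\cN$ be the following category. An object is a sequence $M$ of modules concentrated in degrees $\ge-Cr$ for some constant $C$, and
\[
\Hom_{\cN}(M,M')=\varinjlim_{N\gg r}\prod\nolimits_{\cU}\Hom\big(M/M_{(>N)},\,M'/M'_{(>N)}\big).
\]
The colimit is taken as $N$ decreases. This is an abelian category with an exact tensor product; kernels, cokernels and tensor products are computed termwise. By overspill, $M$ is zero if and only if it vanishes in degrees $\le Cr$ for every $C$. Sequences of projective modules are projective in $\cN$, and therefore
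\[
\Ext^i_{\cN}(M,M')=\varinjlim_{N\gg r}\prod\nolimits_{\cU}\Ext^i\big(M,\,M'/M'_{(>N)}\big).
\]

An object of $\cN$ is \emph{bounded} if it is isomorphic to a sequence concentrated in degrees $O(r)$. It is \emph{finitely generated} if its top is bounded, and \emph{thin} if $|M|_m=O(1)$ for each $m=O(r)$. Bounded objects have duals.

We always represent a finitely generated projective object by projective modules generated in degrees $O(r)$. Morphisms between such objects are just classes of sequences of morphisms. So $D$ and $D'$ act on them, and any finite part of a complex of them is represented by a sequence of complexes in $\cM$. The homology of these complexes need not be controlled in degrees $\gg r$, but the estimates of Section~\ref{sec:est} will only be applied in degrees $O(r)$.

We call the above the \emph{general setting}. If the growth is regular, we can also work in the \emph{regular setting}. Here there are no sequences: $r=1$, $\cN=\cM$, and $\bar\gamma(x)=\gamma(x)/\gamma(1)$. Furthermore, $O(r)$ means finite, $N\gg r$ means $N=\infty$, and a module is called \emph{thin} if $|M|_m\le m^{o(1)}$. All statements of this section and of Subsection~\ref{subsec:lift} are made in both settings.

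\begin{lemma}\label{lem:growth}
\begin{enumerate}
\item[(a)] For each integer $C\ge2$, there are infinitely many $x$ with $\bar\gamma(Cx)\le C^{e+1}\bar\gamma(x)$.
\item[(b)] For integers $k>e$ and $c\ge1$,
\[
\liminf_{x\to\infty}\Big(\frac{\bar\gamma(x+c)}{\bar\gamma(x)}-1\Big)^k\bar\gamma((k+1)x)=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In both settings, $\bar\gamma$ is non-decreasing, $\bar\gamma(1)=1$, and $\bar\gamma(y)\le y^e$ for infinitely many $y$. This gives (a). For such a $y$, divide $[y/(2k+2),y/(k+1)]$ into steps of length $c$. The product of the ratios $\bar\gamma(x+c)/\bar\gamma(x)$ over these steps is at most $y^e$. So one ratio is $1+O(\log y/y)$, and for this $x$ the expression in (b) is $O((\log y)^ky^{e-k})$.
\end{proof}

\subsection{Thin complexes}

\begin{lemma}\label{lem:thin}
Let $M\in\cN$ be thin.
\begin{enumerate}
\item[(a)] If $M\ne0$, then $M$ has a non-zero bounded direct summand. If $M$ is not bounded, then for each $m=O(r)$ it has such a summand concentrated in degrees $>m$.
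\item[(b)] An element of $\Ext^i_{\cN}(M,M')$ which vanishes on all bounded direct summands of $M$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-zero component has dimension at least $1$. So for each $m=O(r)$ there is $L\ge m$ with $L=O(r)$ and $M_{(L)}=0$. Part (a) follows from Lemma~\ref{lem:M}(a).

In the regular setting, $M$ is thus a direct sum of modules of finite length, and (b) is clear. In the general setting, consider the image of the given element in $\Ext^i(M,M'/M'_{(>L)})$, with $L$ as above. It vanishes on $M_{(<L)}$ by assumption, and on $M_{(>L)}$ for degree reasons. By overspill, it vanishes for some $L\gg r$.
\end{proof}

A \emph{thin complex} is a complex $\dots\to F_1\to F_0$ of finitely generated projective objects of $\cN$, concentrated in degrees $\ge0$, all of whose homology objects are thin.

\begin{lemma}\label{lem:model}
\begin{enumerate}
\item[(a)] Let $F_j\to\dots\to F_0$ be a complex of finitely generated projective objects concentrated in degrees $\ge0$, where $j\ge1$. If $H_aF$ is thin for $a<j$, then $F$ extends to a thin complex.
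\item[(b)] If $F$ is a thin complex, then each $H^j(DF)$ is thin.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Z=\ker(F_j\to F_{j-1})$. It suffices to find $R=O(r)$ such that $Z/Z[R]$ is thin. We then take for $F_{j+1}$ a projective cover of $Z[R]$, and repeat. Extend $F$ temporarily by a projective resolution of $Z$, so that $H_jF=0$, and apply Lemma~\ref{lem:eff} with $k=j+1$.

In the general setting, take $n=r$. Then \eqref{eq:bound} is $O(1)$ for each $m=O(r)$, as required.

In the regular setting, take $n=2^s$ and $R_s=k2^s+c$. Regularity of the growth gives $|Z/Z[R_s]|_{4R_s}\le R_s^{o(1)}$. Hence, for $s\ge s_0$, the module $Z[R_{s+1}]/Z[R_s]$ vanishes in some degree between $2R_s$ and $4R_s$. Since it is generated in degrees $\le2R_s$, it vanishes in all higher degrees by Lemma~\ref{lem:M}(a). So it has total dimension $R_s^{o(1)}$, and it lies in degrees $>R_s$. Summing over $s$ shows that $Z/Z[R_{s_0}]$ is thin.

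(b) Use \eqref{eq:bound}, with $n=r$ in the general setting and $n=m$ in the regular setting.
\end{proof}

We say that a complex $F$ of finitely generated projective objects is \emph{tame at $j$} if there are non-zero bounded objects $X,X'$ such that
\[
t_j(X\otimes F\otimes X')=O\big(d(X)d(X')/\gamma(r)\big).
\]
In the regular setting this is no condition. In the general setting, \eqref{eq:eff} with $X=X_{r,j+1}$ shows that a thin complex $F$ is tame at every $j$. By \eqref{eq:D}, so is $DF$.

\begin{lemma}\label{lem:vanish}
Let $k>e$ be an integer, and let $F$ be a complex of finitely generated projective objects of $\cN$. If $F$ is tame at $0$ and $H_iF=0$ for $1\le i\le k$, then $H^k(DF)=H^k(D'F)=0$.
\end{lemma}

\begin{proof}
Choose $X,X'$ as in the definition of tameness, and put $F'=X\otimes F\otimes X'$. After a shift of degrees, the terms $F'_{k+1},\dots,F'_{-1}$ are generated in degrees $0,\dots,c_0r$ for a constant $c_0$. If $H^k(DF)\ne0$, then \eqref{eq:D} gives $|H^k(DF')|_m\ge d(X)d(X')$ for some non-negative $m=O(r)$.

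Apply Lemma~\ref{lem:top} to $F'$ with $n=xr$, where $x$ is a large constant. Dividing by $d(X)d(X')$ and passing to the limit, we obtain
\[
1\le C\Big(\frac{\bar\gamma(x+c_0)}{\bar\gamma(x)}-1\Big)^k\bar\gamma((k+1)x),
\]
where $C$ does not depend on $x$. This contradicts Lemma~\ref{lem:growth}(b). The proof for $D'$ is the same.
\end{proof}

\subsection{The resolution of the unit object}
Let $P_\bullet\to\one$ be the minimal projective resolution in $\cM$, viewed as a constant sequence. The kernel of $P_0\to\one$ is generated in degrees $\le1$, so $P_0$ and $P_1$ are finitely generated.

\begin{lemma}\label{lem:depth}
There are $p\ge0$ and a finitely generated projective object $Q$ such that $\Ext^p_{\cN}(\one,Q)\ne0$.
\end{lemma}

\begin{proof}
Extend $P_1\to P_0$ to a thin complex $F$, and suppose that $DF$ is exact. Fix an integer $k>e$, and reindex $DF$ by putting $F'_i=DF_{k-i}$. Lemma~\ref{lem:vanish} gives $0=H^k(D'F')=H_0F=\one$, which is absurd.

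So there is a smallest $j$ with $H^j(DF)\ne0$. By Lemmas~\ref{lem:model}(b) and \ref{lem:thin}(a), this object has a non-zero bounded subobject $W$. The inclusion gives a non-zero morphism $W\to DF[j]$ in the derived category of $\cN$. Hence $\Ext^p_{\cN}(W,DF_{j-p})\ne0$ for some $p\le j$. This group is $\Ext^p_{\cN}(\one,DF_{j-p}\otimes W^\vee)$.
\end{proof}

\begin{lemma}\label{lem:fg}
Every $P_i$ is finitely generated as an object of $\cN$.
\end{lemma}

\begin{proof}
Take $p$ as small as possible in Lemma~\ref{lem:depth}, and let $\beta:\one\to Q[p]$ be non-zero. For any finitely generated projective $Q'$, we have
\begin{equation}\label{eq:below}
\Ext^i_{\cN}(M,Q')=0\qquad(i<p,\ M\text{ thin}).
\end{equation}
This holds for bounded $M$ by adjunction, and then for thin $M$ by Lemma~\ref{lem:thin}(b).

We claim that every thin complex $F$ has bounded homology. Let $W$ be a non-zero bounded summand of $H_aF$. Let $\bar F=\tau_{\le a}F$ be the canonical truncation, and let $\iota:W[a]\to\bar F$ be the natural morphism. The complex $\bar F\otimes Q$ is bounded and has projective homology. So in the derived category it is the sum of its shifted homology objects, and $\iota\otimes Q$ has a retraction $\pi$. Put
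\[
\phi=\pi[p]\circ(\bar F\otimes\beta):\bar F\to W\otimes Q[a+p].
\]
Up to sign and shift, $\phi\iota$ is $W\otimes\beta$. Under adjunction, $W\otimes\beta$ corresponds to the composite of $\beta$ with the morphism $Q\to{}^\vee W\otimes W\otimes Q$ given by coevaluation. This morphism is injective with projective cokernel, so it splits. Therefore $\phi\ne0$.

The group $\Hom((\tau_{>a}F)[1],W\otimes Q[a+p])$ is filtered by subquotients of the groups $\Ext_{\cN}^{a+p-b-1}(H_bF,W\otimes Q)$ with $b>a$. These vanish by \eqref{eq:below}. So the composite of $\phi$ with $F\to\bar F$ is non-zero, and there is a non-zero morphism $F_{a+p}\to W\otimes Q$. Since $F_{a+p}$ is generated in degrees $O(r)$, this is impossible when $W$ is concentrated in degrees $>Cr$, for a constant $C$ independent of $W$. The claim follows from Lemma~\ref{lem:thin}(a).

Now suppose that $P_0,\dots,P_a$ are finitely generated, where $a\ge1$. Extend $P_a\to\dots\to P_0$ to a thin complex $F$. The kernel of $P_a\to P_{a-1}$ is an extension of the bounded object $H_aF$ by a quotient of $F_{a+1}$. So it is finitely generated, and so is its projective cover $P_{a+1}$.
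\end{proof}

Explicitly, there are $c_i=O(r)$ and $N_i\gg r$ such that the module $P_i$ has no generators in the degrees $n$ with $c_i<n<N_i$. In particular, $P_\bullet$ is a thin complex in $\cN$, and $DP_\bullet$ is defined.

\begin{theorem}\label{thm:gor}
There is an integer $\delta\ge0$ such that $H^j(DP_\bullet)=0$ in $\cN$ for $j\ne\delta$, and $H^\delta(DP_\bullet)\cong h\langle s\rangle$, where $h$ is a sequence of invertible objects of $\cC$ and $s=O(r)$.
\end{theorem}

\begin{proof}
Put $\omega=DP_\bullet$. By Lemma~\ref{lem:vanish}, $H^j\omega=0$ for $j>e$. For any $j$, apply \eqref{eq:bound} with $k=j+1$ and $m=n=xr$. Here $\sigma=1$. For large constants $x$ we obtain
\[
\lim_{\cU}|H^j\omega|_{xr}\le2^k\gamma(0)\big(\bar\gamma((k+2)x)/\bar\gamma(x)\big)^k,
\]
with the limit omitted in the regular setting. By Lemma~\ref{lem:growth}(a), the left-hand side is bounded independently of $x$. Since each non-zero component contributes at least $1$, the object $H^j\omega$ is bounded.

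Truncate $\omega$ cohomologically, and then divide by the components of high degree. This gives a bounded complex $Y$ of bounded objects which is isomorphic to $\omega$ in the derived category. Since $Y\otimes P_\bullet$ is a projective resolution of $Y$, there is a quasi-isomorphism $Y\otimes P_\bullet\to\omega$. Its cone $\Gamma$ is an exact complex of finitely generated projective objects.

In homological indices $i\ll0$, the complex $\Gamma$ agrees with $\omega$, so it is tame at those indices. Apply Lemma~\ref{lem:vanish}, starting from such an index and taking all $k>e$. It shows that $D'\Gamma$ is exact. By \eqref{eq:D}, we obtain a quasi-isomorphism
\[
P_\bullet\cong D'\omega\longrightarrow D'P_\bullet\otimes{}^\vee Y.
\]
Taking cohomology gives $\one\cong H^\bullet(D'P_\bullet)\otimes{}^\vee H^\bullet(\omega)$. Non-zero objects have non-zero tensor product, so each factor lies in a single cohomological index. Their dimensions are at least $1$ and have product $1$. Thus the only non-zero $H^\delta\omega$ has a single component, which is invertible.
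\end{proof}

\section{The categorical Radford $S^4$-formula}\label{sec:radford}

\subsection{Lifting the Gorenstein property}\label{subsec:lift}
For sequences $U,V$ of pro-objects, we put $[U,V]=\prod_{\cU}\Hom(U,V)$. This is a vector space over the ultrapower $\kk^{\cU}$. In the regular setting, the ultraproducts and the colimits below are omitted, and $\kk^{\cU}=\kk$.

Let $\cP$ be the category of sequences of finitely generated projective objects of $\Pro(\cC)$, with
\[
\Hom_{\cP}(Q,Q')=\varinjlim_{N\gg r}[Q,Q'/\rad^NQ'].
\]
If $Q'$ is a free filtered object generated in degrees $O(r)$, its filtration may be used here in place of the $\rad$-adic one. By \eqref{eq:free}, it follows that $\cC$ acts on $\cP$ on both sides. The subcategory $\cP_b$ of those $Q$ with $d(\tp Q)=O(1)$ is stable under these actions, by \eqref{eq:E2}. Each of its objects is a finite sum of objects $P(T)$, where $T$ is a sequence of simple objects.

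Let $\cA$ be the abelian category of additive presheaves on $\cP$. It is a $\cC$-bimodule category under the exact actions
\[
(X\otimes M)(Q)=M(X^\vee\otimes Q),\qquad(M\otimes X)(Q)=M(Q\otimes{}^\vee X).
\]
The Yoneda embedding of $\cP$ and the functor $\cC\to\cA$, $Y\mapsto[-,Y]$, are bimodule functors. We set
\[
\Phi(Q)=\Ext^\delta_{\cA}(\one,Q)\qquad(Q\in\cP),\qquad g=h^\vee,
\]
where $\delta$ and $h$ are as in Theorem~\ref{thm:gor}.

\begin{lemma}\label{lem:lift}
There is a natural isomorphism $\Phi(Q)\cong[Q,g]^*$ for $Q\in\cP_b$.
\end{lemma}

\begin{proof}
Lifting projective covers one at a time, we obtain a strict resolution $\tilde P_\bullet\to\one$ by free filtered objects with $\gr\tilde P_\bullet=P_\bullet$. Let $F_i$ be the factor of $\tilde P_i$ generated in degrees $\le c_i$. The other generators have degrees $\gg r$, by Lemma~\ref{lem:fg}. So, in any finite range of indices, $F_i/F_i^N=\tilde P_i/\tilde P_i^N$ for all sufficiently small $N\gg r$. By strictness, these quotients form a resolution of $\one$. Hence the components $F_i\to F_{i-1}$ of the differentials make $F_\bullet$ a projective resolution of $\one$ in $\cA$.

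Let $Q=P(T)$. Put $K^i=\Hom(F_i,Q)$, and let $K^{i,u}$ consist of the morphisms sending $F_i^n$ into $\rad^{n+u}Q$ for all $n$. Then $K^i=K^{i,-c_i}$, and
\[
\Hom_{\cP}(F_i,Q)=\varinjlim_{N\gg r}\prod\nolimits_{\cU}K^i/K^{i,N}.
\]
For sufficiently small $N\gg r$, the spaces $K^i/K^{i,N}$ with $i\le\delta+2$ form a filtered complex. Its graded piece of degree $u<N$ is $\Hom_{\cM}(\gr F_\bullet,\gr Q\langle-u\rangle)$. By \eqref{eq:HD}, the cohomology of this piece in index $i\le\delta+1$ is
\[
\Hom\big(P({}^\vee T),\,H^i(D\gr F_\bullet)_{(u)}\big).
\]
By Theorem~\ref{thm:gor} and overspill, we may decrease $N$ so that this space is zero unless $i=\delta$, $u=s$ and $T\cong g$. In that case it is one-dimensional.

Consequently $H^\delta(K/K^{\bullet,N})$ is one-dimensional if $T\cong g$, and zero otherwise. It does not change when $N\gg r$ is decreased further. In the regular setting, where $N=\infty$, the same conclusion follows by passing to the inverse limit of the finite-dimensional quotients of $K$. Thus $\Phi(P(g))\cong\kk^{\cU}$, and $\Phi(P(T))=0$ for $T\not\cong g$.

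The endomorphism ring of $P(g)$ in $\cP$ is local with residue field $\kk^{\cU}$. So it acts on $\Phi(P(g))$ through this field. For $Q\in\cP_b$, the natural pairing
\[
\Hom_{\cP}(Q,P(g))\times\Phi(Q)\longrightarrow\Phi(P(g))
\]
therefore induces a perfect pairing between $[Q,g]$ and $\Phi(Q)$, as one checks on the indecomposable summands of $Q$.
\end{proof}

\begin{theorem}\label{thm:radford}
There are isomorphisms $\Rad_X\in[X\otimes g,\,g\otimes X^{\vee4}]$, natural in $X\in\cC$, which satisfy \eqref{eq:mult}.
\end{theorem}

\begin{proof}
For $U\in\cC$ and $Q\in\cP$, the adjunctions in $\cA$ give a natural isomorphism
\[
\theta_{U,Q}:\Phi(U\otimes Q)\cong\Ext^\delta_{\cA}(U^\vee,Q)\cong\Phi(Q\otimes U^{\vee\vee}).
\]
The adjunction for a tensor product is the composite of the adjunctions for its factors, and the left and right actions commute. Hence
\begin{equation}\label{eq:cocycle}
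\theta_{U\otimes V,Q}=\theta_{V,Q\otimes U^{\vee\vee}}\circ\theta_{U,V\otimes Q}.
\end{equation}
By Lemma~\ref{lem:lift}, the inverse transpose of $\theta_{X^\vee,Q}$ is an isomorphism
\[
[Q,X\otimes g]\cong[X^\vee\otimes Q,g]\longrightarrow[Q\otimes X^{\vee\vee\vee},g]\cong[Q,g\otimes X^{\vee4}],
\]
natural in $X\in\cC$ and $Q\in\cP_b$. Every object of $\cC$ has a presentation by finitely generated projective pro-objects, by \eqref{eq:PT}. Tensoring with $g$ gives presentations of $X\otimes g$ and $g\otimes X^{\vee4}$ by objects of $\cP_b$. By the Yoneda lemma, the displayed isomorphism comes from a unique isomorphism $\Rad_X$, which is natural in $X$.

Finally, take $U=Y^\vee$ and $V=X^\vee$ in \eqref{eq:cocycle}. Its left-hand side corresponds to $\Rad_{X\otimes Y}$. On the right-hand side, the map applied first corresponds to $\id_X\otimes\Rad_Y$, and the other to $\Rad_X\otimes\id$. This is \eqref{eq:mult}.
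\end{proof}

\subsection{Removing the ultrapower}
In the general setting, Theorem~\ref{thm:radford} is the first assertion of Theorem~\ref{thm:main}. In the regular setting, it is part (c).

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Since there are finitely many invertible objects, we may assume that the sequence $g$ is constant. Hom spaces are finite-dimensional, so $\Rad_X$ belongs to $\Hom(X\otimes g,g\otimes X^{\vee4})\otimes_\kk\kk^{\cU}$.

The natural families of isomorphisms satisfying \eqref{eq:mult}, with coefficients in a commutative $\kk$-algebra, are the points of an affine $\kk$-scheme. Indeed, they are defined by polynomial equations in the coordinates of the isomorphisms and their inverses. This scheme has a $\kk^{\cU}$-point. It is therefore a torsor under the affine group scheme of monoidal automorphisms of $\id_{\cC}$. Every torsor under an affine group scheme over an algebraically closed field has a rational point \cite{Wib}.
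\end{proof}

\begin{remark}\label{rem:frob}
If the growth is regular, then $\Phi(Q)=\Ext^\delta_{\Pro(\cC)}(\one,Q)$, and Lemma~\ref{lem:lift} determines $g$. If $\cC$ is Frobenius, then its projective objects are injective, so $\delta=0$. Taking $Q=E(\one)$ shows that $g$ is the top of $E(\one)$. This is the modular object of \cite{SS}.
\end{remark}

\section{Applications to Hopf algebras}\label{sec:hopf}

\subsection{Affine Hopf algebras}
Let $H$ be a Hopf algebra with bijective antipode. Let $\cC$ be the category of finite-dimensional right $H$-comodules, with $d=\dim_\kk$. Then $\cC_n$ consists of the comodules over the term $H_{[n]}$ of the standard filtration \cite{AC}. So $\gamma(n)=\dim_\kk(E\cap H_{[n]})$, where $E\subset H$ is an injective hull of $\kk1$. If the coradical $H_0$ is a Hopf subalgebra and $\gr H=B\#H_0$, then $\gamma(n)=\sum_{m\le n}\dim_\kk B_m$. The graded algebra $B$ is called the diagram of $H$.

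\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We use the general setting, so $g$ is a sequence of grouplike elements $g_\nu$. On underlying vector spaces, $\Rad$ is a monoidal automorphism of the forgetful functor with scalars extended to $\kk^{\cU}$. Hence it is given by $x\mapsto x_{(0)}\beta(x_{(1)})$ for an algebra map $\beta:H\to\kk^{\cU}$.

Since $H$ is affine, its largest commutative quotient is finitely presented. So $\beta$ is represented by a sequence of algebra maps $\beta_\nu:H\to\kk$. Let $X\subset H$ be a finite-dimensional subcoalgebra generating $H$. The colinearity of $\Rad_X$ says that, for almost all $\nu$,
\[
g_\nu^{-1}\,\beta_\nu(x_{(1)})x_{(2)}\,g_\nu=S^4(x_{(1)})\beta_\nu(x_{(2)})\qquad(x\in X).
\]
Fix such a $\nu$. Both sides are algebra maps in $x$, so the equation holds on all of $H$. It is equivalent to \eqref{eq:hopf} with $g=g_\nu$ and $\alpha=\beta_\nu\circ S$. It also says that $x\mapsto x_{(0)}\beta_\nu(x_{(1)})$ is colinear for every comodule, which gives Radford's formula in $\cC$.
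\end{proof}

\begin{corollary}\label{cor:pointed}
Let $H$ be a pointed Hopf algebra whose group of grouplike elements is finitely generated. Suppose that its diagram is finitely generated and has finite Gelfand--Kirillov dimension. Then \eqref{eq:hopf} holds for some grouplike element $g$ and some algebra map $\alpha$.
\end{corollary}

\begin{proof}
The antipode of a pointed Hopf algebra is bijective. The algebra $\gr H$ is affine, and hence so is $H$. The assumption on the diagram gives a polynomial bound for $\gamma$.
\end{proof}

\subsection{A counterexample of intermediate growth}

\begin{example}\label{ex:fail}
Let $\kk=\mathbb{C}$, let $q$ be a primitive cube root of unity, and let $G=\langle K\rangle$ be cyclic of order $3$. Let $V$ be the Yetter--Drinfeld module over $G$ with basis $x_1,x_2$, of degrees $g_1=K$ and $g_2=K^{-1}$, on which $K$ acts by $q$ and $q^{-1}$, respectively. Let $\mathfrak{B}(V)$ be its Nichols algebra, and put $H=\mathfrak{B}(V)\#\kk G$. This Hopf algebra is affine and has three simple comodules.

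The braiding matrix of $V$ is $(q^{a_{ij}/2})$, where $(a_{ij})$ is the Cartan matrix of type $A_1^{(1)}$. The dimension of $\mathfrak{B}(V)_m$ is the rank of the quantum symmetrizer, so it is at most its value for an indeterminate $q$. In that case the Nichols algebra has the Hilbert series of the enveloping algebra of the positive part of $\widehat{\mathfrak{sl}}_2$ \cite[Section 33.1]{Lus}, namely
\[
\prod_{m\text{ odd}}(1-t^m)^{-2}\prod_{m\text{ even}}(1-t^m)^{-1}.
\]
The usual bound for the partition function gives $\gamma(n)\le\exp(C\sqrt n)$ for $n\ge1$ and some constant $C$.

From $\Delta(x_i)=x_i\otimes1+g_i\otimes x_i$ we obtain $S^4(x_i)=q^{-2}x_i$ for $i=1,2$. Every algebra map $\alpha:H\to\kk$ vanishes on $x_1$ and $x_2$, since $q\ne1$. So, for $g=K^a$, the right-hand side of \eqref{eq:hopf} multiplies $x_1$ by $\lambda=\alpha(K)^{-1}q^{-a}$ and $x_2$ by $\lambda^{-1}$. The formula would force $q^4=1$, which is false.

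By the computation in the proof of Theorem~\ref{thm:main}(b), Radford's formula in the category of finite-dimensional $H$-comodules would imply \eqref{eq:hopf}. Hence it fails in that category.
\end{example}

\begin{thebibliography}{EGNO15}

\bibitem[AC13]{AC}
N.~Andruskiewitsch and J.~Cuadra.
\newblock On the structure of (co-Frobenius) Hopf algebras.
\newblock {\em J. Noncommut. Geom.}, 7:83--104, 2013.

\bibitem[BBT07]{BBT}
M.~Beattie, D.~Bulacu, and B.~Torrecillas.
\newblock Radford's $S^4$ formula for co-Frobenius Hopf algebras.
\newblock {\em J. Algebra}, 307:330--342, 2007.

\bibitem[BZ08]{BZ}
K.~A. Brown and J.~J. Zhang.
\newblock Dualising complexes and twisted Hochschild (co)homology for noetherian Hopf algebras.
\newblock {\em J. Algebra}, 320:1814--1850, 2008.

\bibitem[DW84]{DW}
L.~van den Dries and A.~J. Wilkie.
\newblock Gromov's theorem on groups of polynomial growth and elementary logic.
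\newblock {\em J. Algebra}, 89:349--374, 1984.

\bibitem[EGNO15]{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik.
\newblock {\em Tensor categories}.
\newblock Mathematical Surveys and Monographs 205, American Mathematical Society, 2015.

\bibitem[ENO04]{ENO}
P.~Etingof, D.~Nikshych, and V.~Ostrik.
\newblock An analogue of Radford's $S^4$ formula for finite tensor categories.
\newblock {\em Int. Math. Res. Not.}, (54):2915--2933, 2004.

\bibitem[Far75]{Far}
F.~T. Farrell.
\newblock Poincar\'e duality and groups of type (FP).
\newblock {\em Comment. Math. Helv.}, 50:187--195, 1975.

\bibitem[FHT91]{FHT}
Y.~F\'elix, S.~Halperin, and J.-C. Thomas.
\newblock Elliptic Hopf algebras.
\newblock {\em J. London Math. Soc. (2)}, 43:545--555, 1991.

\bibitem[FSS20]{FSS}
J.~Fuchs, G.~Schaumann, and C.~Schweigert.
\newblock Eilenberg--Watts calculus for finite categories and a bimodule Radford $S^4$ theorem.
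\newblock {\em Trans. Amer. Math. Soc.}, 373:1--40, 2020.

\bibitem[Gro81]{Gro}
M.~Gromov.
\newblock Groups of polynomial growth and expanding maps.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 53:53--78, 1981.

\bibitem[Laz65]{Laz}
M.~Lazard.
\newblock Groupes analytiques $p$-adiques.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 26, 1965.

\bibitem[Lus93]{Lus}
G.~Lusztig.
\newblock {\em Introduction to quantum groups}.
\newblock Progress in Mathematics 110, Birkh\"auser, 1993.

\bibitem[Rad76]{Rad}
D.~E. Radford.
\newblock The order of the antipode of a finite dimensional Hopf algebra is finite.
\newblock {\em Amer. J. Math.}, 98:333--355, 1976.

\bibitem[SS23]{SS}
T.~Shibata and K.~Shimizu.
\newblock Nakayama functors for coalgebras and their applications to Frobenius tensor categories.
\newblock {\em Adv. Math.}, 419:108960, 2023.

\bibitem[Wib22]{Wib}
M.~Wibmer.
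\newblock A remark on torsors under affine group schemes.
\newblock {\em Transform. Groups}, published online, 2022.

\bibitem[WZ26]{WZ}
Q.~Wu and R.~Zhu.
\newblock The fourth-power formula for the antipode in AS-Gorenstein Hopf algebras.
\newblock arXiv:2611.30340, 2026.

\end{thebibliography}

\end{document}
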